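\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\large\bf On the exact symmetry of open spin chain Hamiltonians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The open $U_q(\widehat{gl_n})$ spin chain with one non-diagonal boundary is known to commute with a set of boundary non-local charges. We prove a converse for the local Hamiltonian alone. Let the last three sites carry generic inhomogeneities, which alters the Hamiltonian on four sites only. Then, for every $n$ and every length $N\geq4$, each eigenspace is a single irreducible multiplet of the charges, and the characteristic polynomial in each sector is irreducible. Without the inhomogeneities this is false for $n\geq4$, $N\geq5$. The proof identifies the monodromy of the eigenstates with promotion of Young tableaux.
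\end{abstract}

\section{Introduction}

An integrable open spin chain \cite{skl} is specified by a solution of the Yang--Baxter equation \cite{bax} and a solution of the reflection equation \cite{che}. In braid form and in multiplicative variables these read
\begin{align}
r_l(x)\,r_{l+1}(xy)\,r_l(y)&=r_{l+1}(y)\,r_l(xy)\,r_{l+1}(x),\label{ybe}\\
r_1(x/y)\,K(x)\,r_1(xy)\,K(y)&=K(y)\,r_1(xy)\,K(x)\,r_1(x/y).\label{re}
\end{align}
We consider the $U_q(\widehat{gl_n})$ chain with a non-diagonal right boundary and a trivial left boundary. Doikou \cite{doi} showed that its transfer matrix and its local Hamiltonian commute with certain boundary non-local charges. This bounds the degeneracies from below. Our aim is the matching upper bound for the Hamiltonian.

Upper bounds are known for the whole commuting family of an integrable chain. See \cite{mtv,clv} for closed rational chains, including homogeneous ones, and \cite{mn} for open chains with a generic inhomogeneity at every site, where locality is lost. For open chains with quantum group symmetry, degeneracies and multiplets were compared at small length in \cite{nr}. Simplicity of a joint spectrum does not, however, separate the levels of a single operator. Indeed, the Hamiltonian of \cite{doi} has further degeneracies for $n\geq4$, as we explain at the end of Section 6.

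We show that three inhomogeneities at the left end remove every further degeneracy, whatever the rank and the length. The Hamiltonian remains local and integrable, and it commutes with the same charges. For generic parameters, every operator commuting with it is generated by these charges and by the Hamiltonian itself.

The idea is to connect all states of a sector by analytic continuation in the three inhomogeneities, and then to use that one of these states is non-degenerate. It is modelled on the monodromy of the Wronski map and of the Gaudin model \cite{pur,gau}. There all the sites are free to move, whereas here all but three are fixed at one point.

\section{The $B$-type Hecke algebra and its representations}

Put $c=q-q^{-1}$ and $C=Q-Q^{-1}$.

\stm{Definition 1.}{The algebra ${\cal B}_N(q,Q)$ has invertible generators $g_0,\ldots,g_{N-1}$, subject to $g_0g_1g_0g_1=g_1g_0g_1g_0$, $[g_j,g_l]=0$ for $|j-l|>1$, $g_0-g_0^{-1}=C$, and, for $l\geq1$,
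\[
g_lg_{l+1}g_l=g_{l+1}g_lg_{l+1},\qquad g_l-g_l^{-1}=c.
\]}

Equations (\ref{ybe}) and (\ref{re}) are solved by \cite{lm,doi}
\begin{equation}
r_l(x)=xg_l-g_l^{-1},\qquad K(x)=xg_0-x^{-1}g_0^{-1}+\kappa ,
\end{equation}
with $\kappa$ arbitrary. We write
\[
b_l=g_l+g_l^{-1},\quad u(x)=x+x^{-1},\quad d(x)=q^2+q^{-2}-u(x),\quad k(x)=Qx-(Qx)^{-1}+\kappa .
\]
Then $r_l(1/x)r_l(x)=d(x)$, $d(1)=c^2$ and $K(\pm1)=k(\pm1)$.

On $V^{\otimes N}$, with $V=\CC^n$ and $n\geq2$, the generator $g_l$ acts on the sites $l,l+1$ and $g_0$ on the first site, respectively by
\begin{gather*}
q\sum_ie_{ii}\otimes e_{ii}+\sum_{i\neq j}e_{ij}\otimes e_{ji}+c\sum_{i>j}e_{ii}\otimes e_{jj},\\
Ce_{11}+e_{1n}+e_{n1}+Q\sum_{1<j<n}e_{jj}.
\end{gather*}
This is the model of \cite{doi}, with $x=e^{2\lambda}$, $q=e^{i\mu}$, $Q=ie^{i\mu m}$ and $\kappa=-2i\cosh2i\mu\zeta$.

For generic $q,Q$ the algebra is semisimple, and its irreducible modules $M_\nu$ are labelled by pairs of partitions $\nu=(\alpha,\beta)$ with $N$ boxes in all \cite{ak}. A basis $v_T$ of $M_\nu$ is indexed by the standard tableaux of shape $\nu$. The elements $L_l=g_{l-1}\cdots g_1g_0g_1\cdots g_{l-1}$ act by $L_lv_T=\ell_lv_T$. Here $\ell_l=Qq^{2(j-i)}$ if $l$ lies in the box $(i,j)$ of $\alpha$, and $\ell_l=-Q^{-1}q^{2(j-i)}$ if it lies in the box $(i,j)$ of $\beta$.

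Let $\tau_lT$ be $T$ with $l$ and $l+1$ exchanged if the result is standard, and $\tau_lT=T$ otherwise. Then, for $l\geq1$,
\begin{equation}
b_lv_T=\eta\,v_T+\sqrt{(q+q^{-1})^2-\eta^2}\;v_{\tau_lT},\qquad \eta=c\,\frac{\ell_{l+1}+\ell_l}{\ell_{l+1}-\ell_l}.\label{orth}
\end{equation}
The restriction of $M_\nu$ to ${\cal B}_{N-1}$ is the multiplicity-free sum over the ways of removing one box.

\stm{Definition 2.}{The parameters are called unitary if $q=e^{i\theta}$ and $Q=e^{i\phi}$ are algebraically independent, $0<\theta,\phi<1/(4N)$, and $\kappa$ is imaginary with $|\kappa|>2$.}

Such parameters are Zariski dense, and they have three properties that we shall use.
\begin{itemize}
\item If $\ell_{l+1}/\ell_l=e^{i\psi}$ then $\eta=2\sin\theta\cot(\psi/2)$. So the root in (\ref{orth}) can be taken positive when $\tau_lT\neq T$, and it vanishes otherwise. With $v_T$ orthonormal, the $b_l$ are real symmetric and the $g_l$ are unitary.
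\item The scalar $\sum_lL_l$ determines the shape, since it determines the contents of $\alpha$ and $\beta$.
\item The zeros of $k$ are $i\rho/Q$ with $\rho\neq\pm1$ real. They lie neither on the real axis nor on the unit circle.
\end{itemize}

\section{The open spin chain}

Attach an inhomogeneity $x_l$ to the site $l$, put $u_l=u(x_l)$, and define
\begin{equation}
\cT_1(w)=K(w),\qquad \cT_{l+1}(w)=w^{-1}\,r_l(w/x_l)\,\cT_l(w)\,r_l(wx_l).
\end{equation}
With the last factor of $V^{\otimes(N+1)}$ as auxiliary space, $\cT_{N+1}$ is the double-row monodromy matrix. We have $\cT_l(w)\sim w^lL_l$ as $w\to\infty$. The entries of $L_{N+1}$ in the auxiliary space are the boundary non-local charges of \cite{doi}, and we call ${\cal S}_N$ the algebra that they generate. It does not depend on $\kappa$ or on the $x_l$. It commutes with ${\cal B}_N$, because $L_{N+1}$ does.

The transfer matrix is $t(w)=\Tr_{N+1}({\sf M}_{N+1}\cT_{N+1}(w))$, where ${\sf M}=\mathrm{diag}(q^{n-2j+1})$. Isaev and Kirillov \cite{ik} evaluated the trace. In our normalization
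\begin{gather}
t(w)=\Tr({\sf M}K(w))\prod_l(u(w)-u_l)+c\,(q^nw-q^{-n}w^{-1})\,J_N(w),\nonumber\\
J_0=0,\qquad J_l(w)=(u(w)-u_l)\,J_{l-1}(w)+\cT_l(w).\label{J}
\end{gather}
We may therefore work with $J=J_N$, which acts on every $M_\nu$. It is a Laurent polynomial in $w$ with exponents between $-N$ and $N$, and $J(\pm1)$ is a scalar.

Let $s_0$ invert $x_1$, let $s_N$ invert $x_N$, and let $s_l$ exchange $x_l$ and $x_{l+1}$. With $\hat r_l(x)=r_l(x)/(qx-q^{-1})$, define on $\CC(x_1,\ldots,x_N)\otimes M_\nu$
\[
\sigma_0=k(x_1)^{-1}K(x_1)\,s_0,\qquad\sigma_l=\hat r_l(x_{l+1}/x_l)\,s_l\quad(0<l<N),\qquad\sigma_N=s_N .
\]
By (\ref{ybe}) and (\ref{re}) these involutions represent the affine Weyl group of type $C_N$. This is the semidirect product of the finite group $\cW=\langle\sigma_1,\ldots,\sigma_N\rangle$ and the lattice generated by
\[
S_N=\sigma_{N-1}\cdots\sigma_1\sigma_0\sigma_1\cdots\sigma_N,\qquad S_l=\sigma_lS_{l+1}\sigma_l .
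\]
The following facts are essentially in \cite{skl,ik}.

\stm{Proposition 1.}{$J(w)$ commutes with $\sigma_0,\ldots,\sigma_N$. Its coefficients generate a commutative algebra $\cC$ over $\CC(x_1,\ldots,x_N)$, which contains all $S_l^{\pm1}$. In particular
\begin{equation}
S_1=J(x_1)/\varphi,\qquad\varphi=k(x_1)\prod_{j\geq2}\big(u(q^2x_1)-u_j\big),\label{S1}
\end{equation}
and $S_1=1$ at $x_1=\pm1$.}

\pf Commutation with $\sigma_N$ is clear, and that with $\sigma_0$ is (\ref{re}). For $\sigma_l$, write $J=\sum_j\cT_j\prod_{i>j}(u(w)-u_i)$. The terms with $j<l$ commute trivially, and those with $j>l+1$ commute by (\ref{ybe}). The two others give
\[
(u(w)-u_{l+1})\cT_l+w^{-1}r_l(w/x_l)\cT_lr_l(wx_l)
\]
times a symmetric factor. Take the block of this operator between eigenvalues $\epsilon$ (on the left) and $\epsilon'$ of $g_l$. It is a multiple of the same block of $\cT_l$. For $\epsilon'=\epsilon$ the multiplier is symmetric in $x_l,x_{l+1}$. For $\epsilon'=-1/\epsilon$ it is $(\epsilon^{-2}x_l-x_{l+1})(1-\epsilon^2/x_lx_{l+1})$. The ratio of this to its image under $s_l$ equals the ratio of the eigenvalues of $r_l(x_{l+1}/x_l)$ at $\epsilon$ and $\epsilon'$, as required.

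Moving the $s_l$ to the right in $S_N$ gives $\cT_N(x_N)=J(x_N)$, divided by the normalizing factors. The product telescopes to $1$ at $x_N=\pm1$. Conjugation by $\cW$ gives (\ref{S1}), and shows that each $J(x_l^{\pm1})$ is a multiple of $S_l^{\pm1}$. By interpolation $J(w)$ is a linear combination of $1$ and the commuting operators $S_l^{\pm1}$.\eop

The normalized operator $\bar J_N(w)=J_N(w)/\prod_l(u(w)-u_l)$ is regular in $1/x_N$ and $1/x_{N-1}$ at zero, and (\ref{J}) gives
\begin{equation}
\bar J_N\big|_{x_N=\infty}=\bar J_{N-1},\qquad
\bar J_N\big|_{x_{N-1}=\infty}=g_{N-1}^{-1}\,\bar J_{N-1}(w;x_1,\ldots,x_{N-2},x_N)\,g_{N-1}.\label{lim}
\end{equation}

\noindent{\bf The Hamiltonian:} Let $x_1=1$. Up to a constant, the logarithmic derivative of $t$ at $w=1$ is $\cH_N=J_N'(1)/J_N(1)$. Put $h_l=\cT_l'(1)/\cT_l(1)$ and $\gamma_l=c^2/d(x_l)$. Then $J_N(1)=(C+\kappa)\prod_{l\geq2}d(x_l)$, and differentiation gives
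\begin{gather}
\cH_1=h_1=\frac{b_0}{C+\kappa},\qquad h_{l+1}=r_l(x_l)^{-1}h_l\,r_l(x_l)+\frac{c\,b_l}{d(x_l)},\nonumber\\
\cH_l=(1-\gamma_l)\cH_{l-1}+\gamma_lh_l .\label{rec}
\end{gather}
Our Hamiltonian is the case $N\geq4$ and $x_1=\cdots=x_{N-3}=1$:
\begin{equation}
\cH=\frac{b_0}{C+\kappa}+\frac1c\sum_{l=1}^{N-4}b_l+B(x_{N-2},x_{N-1},x_N).\label{H}
\end{equation}
The term $B$ is given by (\ref{rec}). It involves only $g_{N-3},g_{N-2},g_{N-1}$, so it acts on the last four sites, and its form does not depend on $N$, $Q$ or $\kappa$. We have $B(1,1,1)=(b_{N-3}+b_{N-2}+b_{N-1})/c$, and then $-c\cH/4$ is the Hamiltonian of \cite{doi} up to a constant. For real $q,Q,\kappa$ and $|x_l|=1$ the operator $\cH$ is Hermitian on $V^{\otimes N}$. Boundary inhomogeneities in open chains are also studied in \cite{nr2}.

We record one more consequence of (\ref{J}) and of the recursion for $h_l$. It holds for any $x_1,\ldots,x_{N-2}$:
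\begin{equation}
J_N'(1)=c\,\cT_{N-1}(1)\,b_{N-1}\qquad\text{if }x_{N-1}=1,\ x_N=q^{\pm2}.\label{res}
\end{equation}

\section{Simplicity of the joint spectrum}

In this section and the next the parameters are unitary, $N\geq2$ and $M=M_\nu$. We must exclude crossings of joint eigenvalues along certain paths. The tool is a double affine Hecke algebra at critical level, in the spirit of \cite{eg,mtv2}.

Let $\cP=\CC[x_1^{\pm1},\ldots,x_N^{\pm1}]$ and $\cM=\cP\otimes M$. With an auxiliary generic number $a$, define
\begin{gather*}
G_0=Q+\frac{k(x_1)}{x_1-x_1^{-1}}(\sigma_0-1),\qquad
G_l=q+\frac{qx_{l+1}-q^{-1}x_l}{x_{l+1}-x_l}(\sigma_l-1)\quad(0<l<N),\\
\partial=\frac1{x_N-x_N^{-1}}(1-\sigma_N),\qquad G_N=a+(ax_N^{-1}-a^{-1}x_N)\,\partial .
\end{gather*}
These are Noumi's operators with trivial shift. They satisfy the relations of the affine Hecke algebra of type $C_N$ with parameters $Q,q,a$ \cite{nou}. On constant vectors $\partial=0$ and $G_l=g_l$ for $l<N$. For $f\in\cP$ and $l<N$ we have the operator identities
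\begin{gather}
G_lf=(s_lf)\,G_l+D_l(f),\qquad\partial f=(s_Nf)\,\partial+\partial(f),\label{leib}\\
D_0(f)=(Cx_1^{-1}+\kappa)\frac{s_0f-f}{x_1-x_1^{-1}},\qquad D_l(f)=c\,x_l\frac{s_lf-f}{x_{l+1}-x_l}.\nonumber
\end{gather}
So the algebra $\cA$ generated by $\cP$, $\partial$ and the $G_l$ acts on $\cM$.

Let $e$ be the idempotent of the finite Hecke algebra $\langle G_1,\ldots,G_N\rangle$ for the character $G_l\mapsto q$, $G_N\mapsto a$. Then $e\cM=\cM^{\cW}$. By Galois descent this space spans $\CC(x_1,\ldots,x_N)\otimes M$.

\stm{Proposition 2.}{There is $v\in\cM^{\cW}$ with $\cA v=\cM$.}

\pf Put $Y_N=G_NG_{N-1}\cdots G_1G_0G_1\cdots G_{N-1}$ and $Y_l=G_l^{-1}Y_{l+1}G_l^{-1}$. By the Bernstein--Lusztig description of the centre \cite{lus}, the sum $\Omega=\sum_l(Y_l+Y_l^{-1})$ commutes with all the $G_l$. We check that it commutes with $\cP$ too.

Set $A=G_Nx_N^{-1}$. From the definitions,
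\[
x_l=G_lx_{l+1}G_l,\qquad A^2=1,\qquad(x_1G_0)^{-1}=x_1G_0+\kappa .
\]
Hence $Y_N=AA'$, where $A'$ is the conjugate of $x_1G_0$ by $(G_1\cdots G_{N-1})^{-1}$. So $Y_N+Y_N^{-1}=AA'+A'A+\kappa A$ commutes with $A$. With $G=G_{N-1}$ we also have
\[
A\,G^{-1}G_NG=G_NGG_NG^{-1}x_N^{-1}=G^{-1}G_NG\,A .
\]
For $l<N$ the element $Y_l$ is a word in $G^{-1}G_NG$ and $G_0,\ldots,G_{N-2}$, so it commutes with $A$. Thus $\Omega$ commutes with $x_N$, and hence with every $x_l$.

On a module where $G_N=a$ we have $Y_l=aL_l$. Therefore $\Omega$ acts on all of $\cM$ as the value $\omega_\nu$ of $\sum_l(aL_l+a^{-1}L_l^{-1})$ on $M_\nu$. For generic $a$ the $\omega_\nu$ are distinct.

Filter $\cM$ by giving $x_1^{i_1}\cdots x_N^{i_N}$ the degree $\sum_l|i_l|$. By (\ref{leib}), the $G_l$ preserve the filtration and $\partial$ lowers it by one. So $\gr\,\cP$, $\partial$ and the $G_l$ act on $\gr\,\cM$. Let $j_0$ be the least degree in which $e\,\gr\,\cM\neq0$. Choose $v\in e\cM$ with a non-zero symbol $\bar v$ of that degree. Let $U\subset\gr\,\cM$ be the submodule generated by $\bar v$, and let $\Lambda$ be a simple graded quotient of $U$, with lowest degree $j\geq0$.

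On $\Lambda_j$ we have $\partial=0$, so $G_N=a$. Since $\Omega=\omega_\nu$, the ${\cal B}_N$-module $\Lambda_j$ contains a copy of $M_\nu$. By (\ref{leib}) this embedding extends $\gr\,\cP$-linearly to a homomorphism $\gr\,\cM\to\Lambda$. It raises degrees by $j$, and it is onto because $\Lambda$ is simple. As $\bar v=e\bar v$ is non-zero in $\Lambda$, we get $e\,\gr\,\cM\neq0$ in degree $j_0-j$.

Hence $j=0$. Then $U$ contains the irreducible module $M$ in degree zero, so $U=\gr\,\cM$. Induction on the degree gives $\cA v=\cM$.\eop

Call a point $(x_1,\ldots,x_N)$ {\it regular} if $x_ix_j^{\pm1}\neq q^{\pm2}$ for $i\neq j$ and $k(x_j^{\pm1})\neq0$ for all $j$. Call it {\it real} if $x_1,\ldots,x_{N-1}>0$ and $u_N$ is real. Call it {\it simple} if the $\bar J(w)$ have $\dim M$ distinct joint eigenvalues. A real point fails to be regular only when $x_N=q^{\pm2}$ and some other $x_i$ equals $1$.

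\stm{Proposition 3.}{At a real point the operators $J(w)$ generate a commutative algebra of normal operators. Every regular real point is simple.}

\pf We have $r_l(x)^\dagger=-\bar x\,r_l(1/\bar x)$, and $K(w)^\dagger=-K(w)$ for $|w|=1$. So at a real point $\cT_l(w)$ and $J(w)$ are anti-Hermitian for $|w|=1$. It remains to find a cyclic vector.

Let $\cC_0$ be the unital complex algebra generated by the coefficients of $J$. Let ${\cal O}$ be the ring of functions on the set of regular points. We claim that ${\cal O}\cC_0v$ is stable under $\cA$.

The vectors of $\cC_0v$ are fixed by $\cW$. By (\ref{leib}) this gives stability under $\partial$ and $G_1,\ldots,G_N$. On the same vectors $\sigma_0$ acts as $S_1$. Since $J(\pm1)$ is a scalar, division of $J(w)$ by $w^2-1$ gives $J(x_1)-\varphi\in\cP+(x_1^2-1)\cP\cC_0$. The scalar part vanishes at $x_1=\pm1$, by Proposition 1. As $\varphi$ is a unit of ${\cal O}$, it follows that $(S_1-1)/(x_1-x_1^{-1})\in{\cal O}\cC_0$. This gives stability under $G_0$.

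By Proposition 2, ${\cal O}\cC_0v={\cal O}\otimes M$. So the value of $v$ at any regular point is cyclic.\eop

We also need the non-regular point $z=(1,\ldots,1,q^2)$. By Proposition 3, $\cC$ is a product of fields, of total degree $\dim M$. Let $\bar\cC$ be the integral closure of $\cP$ in $\cC$. Then $\Sigma=\mathrm{Spec}\,\bar\cC$ is a finite branched covering of $(\CC^*)^N$.

Near a simple point, $\bar\cC$ is generated by any combination of the coefficients of $J$ that has distinct eigenvalues there. So over the simple points $\Sigma$ is the covering by joint eigenlines.

\stm{Proposition 4.}{The covering $\Sigma$ is unbranched near $z$.}

\pf It suffices to find $\dim M$ points over $z$. Let $x_N\to q^2$ on the unit circle, with the other $x_i$ equal to $1$. Along this arc any $X\in\bar\cC$ is normal, and its eigenvalues are bounded by integrality. So $X$ is bounded and, being rational in $x_N$, has a limit $X(z)$. These limits form a commutative algebra ${\cal Z}$ of normal operators, whose joint eigenvalues are points of $\Sigma$ over $z$. By (\ref{res}), ${\cal Z}$ contains $g_{N-1}$. We shall find a cyclic vector in each eigenspace of $g_{N-1}$.

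An element of $\cA$ acts on $\cW$-invariant vectors as a combination of translations, hence as an element of $\cC$. For an element of $e\cA$ this operator preserves $\cM^{\cW}$, which is a finitely generated module over the invariants in $\cP$. So the operator is integral. Thus $\cM^{\cW}=e\cA v\subset\bar\cC v$, and
\begin{equation}
\{f(z):f\in\cM^{\cW}\}\subset{\cal Z}\,v(z).\label{ev}
\end{equation}

Let $\Pi_l=\hat r_l(q^2)$, which is the projector onto the $q$-eigenspace of $g_l$. Let $z'=(q^2,1,\ldots,1)$. Invariance gives $f(z)=\Pi_{N-1}\cdots\Pi_1f(z')$. On the image of $\Pi_{l+1}$, the operator $\Pi_{l+1}\Pi_l\Pi_{l+1}$ has only the eigenvalues $1$ and $(q+q^{-1})^{-2}$. So $\Pi_{N-1}\cdots\Pi_1$ has the same image as $\Pi_{N-1}$.

Moreover $f(z')$ can be any vector $p\in M$. Indeed, put $\Delta=\prod_{i<j}(q^2x_i-x_j)(q^2x_ix_j-1)$, so that $\Delta(z')\neq0$. In a reduced word for $\sigma\in\cW$, the denominators moved to the right are distinct factors of $\Delta$, up to monomials. Hence $\sigma(\Delta p)\in\cM$. Take $f_0\in\cP$ equal to $1$ at $z'$ and to $0$ on the rest of its orbit, and set $f=\sum_{\sigma\in\cW}\sigma(f_0\Delta p)$. Only the stabilizer $\langle\sigma_2,\ldots,\sigma_N\rangle$ contributes at $z'$, and it acts trivially there. So $f(z')$ is a non-zero multiple of $p$.

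The left side of (\ref{ev}) is therefore the whole $q$-eigenspace of $g_{N-1}$, and $v(z)$ is cyclic in it. For the other eigenspace, repeat Proposition 2 and this argument with $q$ replaced by $-q^{-1}$. This changes neither ${\cal B}_N$ nor $J$. It replaces $z$ by $s_Nz$, which gives the same algebra ${\cal Z}$ because $s_NJ=Js_N$.\eop

\section{The monodromy of the eigenstates}

We first label the joint eigenlines at the point $(s,\ldots,s)$, where $s\geq1$. Let $x_N$ increase from $s$ to $\infty$. By (\ref{lim}) and Proposition 3 the end point is also simple, because $\bar J_{N-1}(\infty)=\sum_{l<N}L_l$ separates the summands of the restriction of $M$.

Each eigenline therefore ends in one summand, as an eigenline of the chain of length $N-1$. Write $N$ in the box removed and continue inductively. This labels the eigenlines by the standard tableaux of shape $\nu$. By continuity the labels do not depend on $s$.

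Let $\Gamma_s$ be the following loop, with $x_1=\cdots=x_{N-1}=s$ fixed. The variable $x_N$ runs from $s$ to $+\infty$, from $-\infty$ to $-1$, along the upper unit semicircle to $1$, and back to $s$. Thus $u_N$ goes once round the real projective line. For $s=1$ we avoid $z$ by a small complex detour through simple points.

\stm{Proposition 5.}{For every $s\geq1$ the monodromy along $\Gamma_s$ is $\pi_N=\tau_1\tau_2\cdots\tau_{N-1}$, with the rightmost factor acting first.}

\pf By Proposition 4 the monodromy for $s=1$ equals that for $s>1$. So let $s>1$, and use induction on $N$, the case $N=1$ being trivial. Write $g=g_{N-1}$.

Consider the cylinder on which $x_1=\cdots=x_{N-2}=s$, $x_{N-1}\in[s,\infty]$, and $x_N$ lies on the loop. By Proposition 3 and (\ref{lim}), all its points are simple, except possibly the corner $x_{N-1}=x_N=\infty$. One boundary circle is $\Gamma_s$. On the other, $\bar J_N$ is conjugate by $g$ to the operator $\bar J_{N-1}$ along its own loop $\Gamma_s$.

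Join the two circles by the segment $x_N=s$. By Proposition 1, the operator $r_{N-1}(s/x_{N-1})$ intertwines this segment with the path used for the labelling. This operator is scalar at one end and equals $-g^{-1}$ at the other. So the line labelled $T$ is carried to $g^{-1}$ times the line of the shorter chain labelled by $T$ without its entry $N$.

To treat the corner, put $(1/u_N,\,1/x_{N-1})=\rho\,(\cos\psi,\sin\psi)$ and replace the point $\rho=0$ by the half circle $0\leq\psi\leq\pi$. From (\ref{J}),
\[
J_N(x_{N-1})=\cT_{N-1}(x_{N-1})\,\big(x_{N-1}g^2+x_{N-1}^{-1}g^{-2}-u_N\big).
\]
Hence the normal operator $J_N(x_{N-1})/(\rho\,u_Nx_{N-1}^N)$ extends continuously to the half circle, with value
\[
F(\psi)=L_{N-1}\,(g^2\cos\psi-\sin\psi),\qquad F(0)=-F(\pi)=g^{-1}L_Ng .
\]
On the half circle $\bar J_N=\bar J_{N-2}$. Its joint eigenspaces have dimension one or two, according to the number of orders in which the last two boxes can be filled.

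Consider a two-dimensional eigenspace, on which $L_N$ has the eigenvalues $\ell\neq\ell'$. There
\[
\Tr F=(\ell+\ell')(\cos\psi-\sin\psi),\qquad\det F=\ell\ell'(q^2\cos\psi-\sin\psi)(q^{-2}\cos\psi-\sin\psi).
\]
The operator $F(\psi)$ is never scalar, since $L_{N-1}$ does not commute with $g^2=cg+1$. Being normal, it has distinct eigenvalues. So the eigenlines are continuous on the whole modified cylinder.

The discriminant of $F$, divided by $\ell\ell'$, is real and non-zero, and it takes the same value at $\psi=0$ and $\psi=\pi$. A continuous square root of it therefore takes the same value at both ends, while the trace changes sign. So the eigenvalue $\ell$ of $F(0)$ is continued to the eigenvalue $-\ell'$ of $F(\pi)$. That is, the half circle acts on the labels as $\tau_{N-1}$.

The second boundary circle consists of the labelling path of the shorter chain, the half circle, and the rest of the loop of the shorter chain. Its monodromy is therefore $\pi_{N-1}\tau_{N-1}=\pi_N$.\eop

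The inverse $\pr=\tau_{N-1}\cdots\tau_1$ of $\pi_N$ is Sch\"utzenberger's promotion \cite{sta}. It deletes the entry $1$, slides by jeu de taquin in that component, lowers all entries by one, and puts $N$ in the vacated box.

We use two results of Haiman \cite{hai}. Call two standard tableaux {\it elementarily dual equivalent} if they agree outside three consecutive entries, and these entries form distinct dual equivalent subtableaux. Such tableaux differ by the exchange of two consecutive entries among the three. First, a jeu de taquin slide preserves this relation, with the same three entries. Second, such moves connect all standard tableaux of a given partition shape.

Let ${\cal F}_j$ be the set of simple points with $x_1=\cdots=x_{N-j}=1$, where $x_N=\infty$ is allowed. It is a smooth irreducible variety.

\stm{Proposition 6.}{For $N\geq4$ the covering of ${\cal F}_3$ by joint eigenlines is connected.}

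\pf We claim that the monodromy orbits over ${\cal F}_j$ are stable under $\pi_N,\ldots,\pi_{N-j+1}$, for $j\leq3$. For $\pi_N$ this is Proposition 5. For the others, follow the labelling path to the divisor $x_N=\infty$. Over this divisor we find, for each summand, the covering over a dense Zariski open subset of ${\cal F}_{j-1}$ for the shorter chain. Passing to such a subset does not change the monodromy orbits, so the claim follows by induction.

An orbit over ${\cal F}_3$ is thus stable under $\pi_N$, $\tau_{N-1}$ and $\tau_{N-2}$.

Suppose that $T$ and $T'$ differ by the exchange of $i$ and $i+1$, lying in different components. Slides compare entries of one component only. So for $i+1<N$ the tableaux $\pi_NT$ and $\pi_NT'$ differ in the same way at $i+1$ and $i+2$. After enough steps they differ by $\tau_{N-1}$, so $T$ and $T'$ lie in one orbit.

Suppose next that $T$ and $T'$ are elementarily dual equivalent within one component. By Haiman's first result, repeated application of $\pi_N$ raises the three entries to $N-2,N-1,N$. The two tableaux then differ by $\tau_{N-2}$ or $\tau_{N-1}$, so again $T$ and $T'$ lie in one orbit.

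Moves of the first kind bring the entries $1,\ldots,|\alpha|$ into $\alpha$. By Haiman's second result, moves of the second kind connect all such tableaux.\eop

\section{The boundary symmetry}

Let $\chi_\nu(E)$ be the characteristic polynomial of the Hamiltonian (\ref{H}) on $M_\nu$. Its coefficients are rational functions of $q,Q,\kappa,x_{N-2},x_{N-1},x_N$.

\stm{Proposition 7.}{Each $\chi_\nu$ is irreducible over the field of complex rational functions of these six parameters. For fixed unitary $q,Q,\kappa$ it is already irreducible over $\CC(x_{N-2},x_{N-1},x_N)$.}

\pf Fix unitary parameters. The eigenvalue of $\cH$ is a rational function on the irreducible covering of Proposition 6. So $\chi_\nu$ is a power of its minimal polynomial.

At $x_{N-2}=x_{N-1}=x_N=1$ we have $c\cH=c\,b_0/(C+\kappa)+\sum_{l\geq1}b_l$. By (\ref{orth}) this is a real symmetric matrix with non-negative off-diagonal entries. Its graph is connected, since the $\tau_l$ connect all standard tableaux. By the Perron--Frobenius theorem its largest eigenvalue is simple. Hence the power is the first.

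A factorization into monic polynomials over the larger field would specialize to one at unitary parameters. This proves the first statement.\eop

\stm{Proposition 8.}{If $\nu=(\alpha,\beta)$ and $\nu'=(\alpha',\beta')$ are distinct, and $\beta,\beta'$ have at most one row, then $\chi_\nu\neq\chi_{\nu'}$.}

\pf We show that $\chi_\nu$ determines the descent sets of the tableaux. Fix unitary parameters. Keep $x_1=\cdots=x_{N-1}=1$, and move $x_N$ along the short unit arc from $1$ to $q^2$. By (\ref{res}), $d(x_N)\cH_N/c$ tends to $b_{N-1}$. So its eigenvalue on the line labelled $T$ tends to $\delta(T)(q+q^{-1})$, with $\delta(T)=\pm1$.

For $N\geq3$ let also $x_{N-1}$ run through $[1,\infty]$. The operator $d(x_N)\cH_N/c$ is continuous on the resulting closed rectangle. All points off the edge $x_N=q^2$ are simple. On that edge the only eigenvalues are $\pm(q+q^{-1})$, as one sees from (\ref{res}) after exchanging $x_{N-1}$ and $x_{N-2}$ by Proposition 1. So the limiting sign on each sheet is constant along the edge.

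At $x_{N-1}=\infty$ we obtain the same operator for the shorter chain, conjugated by $g_{N-1}$. The labels correspond as in Proposition 5. Hence $\delta(T)$ depends only on the boxes of $1$ and $2$.

For $N=2$ the sign is $+1$ for a row and $-1$ for a column. It takes opposite values on the two tableaux with one box in each component. Draw $\alpha$ and $\beta$ as a disconnected skew shape. For one of the two possible orders, the same for all shapes, $\delta(T)=-1$ holds exactly when $1$ is a descent of $T$. Jeu de taquin preserves descents, so $i$ is a descent of $T$ exactly when $\delta(\pr^{\,i-1}T)=-1$.

Now suppose $\chi_\nu=\chi_{\nu'}$. By Proposition 7 the eigenvalue $E$ identifies the two coverings over a dense Zariski open set. This isomorphism extends to all points that are simple for both, and it still preserves $E$. It gives a bijection of tableaux that commutes with $\pi_N$ and preserves $\delta$. So it preserves descent sets.

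A skew Schur function is the sum, over its standard tableaux, of the fundamental quasi-symmetric functions of their descent sets \cite[Theorem 7.19.7]{sta}. Therefore $s_\alpha s_\beta=s_{\alpha'}s_{\beta'}$ as Schur functions.

Finally, the coefficient of $1/(C+\kappa)$ in $\Tr\,\cH/\dim M_\nu$ is $(Q+Q^{-1})(|\alpha|-|\beta|)/N$. So $|\beta|=|\beta'|$, which gives $\beta=\beta'$ and then $\alpha=\alpha'$.\eop

The next statement is a form of the Schur duality of type $B$ (compare \cite{bw}). We prove it for the charges at hand.

\stm{Proposition 9.}{For generic $q,Q$ we have $V^{\otimes N}=\bigoplus_\nu M_\nu\otimes V_\nu$, where $\alpha$ has at most $n-1$ rows and $\beta$ at most one. The dimension of $V_\nu$ is that of the irreducible $gl_{n-1}$ module of highest weight $\alpha$. Moreover ${\cal S}_N=\bigoplus_\nu\mathrm{End}(V_\nu)$.}

\pf At $q=Q=1$ the generator $g_0$ is a reflection $I$ of $V$, with centralizer $gl_{n-1}\oplus gl_1$. Classical Schur--Weyl duality gives the decomposition there, and the multiplicities persist for generic parameters. It also shows that the operators $\sum_jA_j$, with $[A,I]=0$, generate an algebra of dimension $\sum_\nu(\dim V_\nu)^2$.

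Take $Q=1$ and $q=e^\varepsilon$. Then $g_l$ acts as $P(1+\varepsilon\varrho)+O(\varepsilon^2)$, where $P$ is the flip. The quadratic relation gives $\varrho_{12}+\varrho_{21}=2P$. Writing $0$ for the auxiliary space, we find
\[
L_{N+1}=I_0+\varepsilon\sum_j(\varrho_{0j}I_0+I_0\varrho_{j0})+O(\varepsilon^2),
\]
and so, for $[A,I]=0$,
\[
\Tr_0(A_0I_0L_{N+1})=\Tr A+2\varepsilon\sum_jA_j+O(\varepsilon^2).
\]
Hence $\dim{\cal S}_N\geq\sum_\nu(\dim V_\nu)^2$ for small $\varepsilon\neq0$, and therefore for generic $q,Q$. Since ${\cal S}_N$ commutes with ${\cal B}_N$, equality holds.\eop

\stm{Theorem.}{Let $n\geq2$ and $N\geq4$, and let $(q,Q,\kappa,x_{N-2},x_{N-1},x_N)$ lie outside a certain proper algebraic subset. Then the local Hamiltonian (\ref{H}) is diagonalizable on $V^{\otimes N}$, and:

(i) each eigenspace is a single irreducible multiplet $V_\nu$ of the boundary non-local charges, and there are exactly $\dim M_\nu$ levels of type $\nu$;

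(ii) the operators commuting with $\cH$ form the algebra generated by the charges and by $\cH$;

(iii) the transfer matrix $t(w)$ is a polynomial in $\cH$.}

\pf By Propositions 7 and 8, the $\chi_\nu$ occurring in Proposition 9 are irreducible and distinct. So their product has a non-zero discriminant. Where this does not vanish, $\cH$ has simple spectrum on $\bigoplus_\nu M_\nu$. Proposition 9 then gives (i).

The commutant of $\cH$ is the sum of the endomorphism algebras of its eigenspaces. Each of these is ${\cal S}_N$ times a spectral projector, which gives (ii). Statement (iii) holds because $t(w)$ acts on $\bigoplus_\nu M_\nu$ and commutes with $\cH$.\eop

The exceptional sets are defined over the rational numbers. So any six algebraically independent parameters serve for all $n$ and $N$ at once. The theorem also holds for almost all parameters in the Hermitian regime of Section 3, since that regime is Zariski dense.

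Some change to the homogeneous Hamiltonian is necessary. For $n\geq4$ the sector $\alpha=(N-2,1,1)$, $\beta=\emptyset$ occurs in $V^{\otimes N}$. By Isaev, Ogievetsky and Os'kin \cite[Theorem 4.1]{ioo}, the eigenvalues of $\sum_{l\geq1}g_l$ in this sector are, up to a common shift,
\[
2\cos(\pi m_1/N)+2\cos(\pi m_2/N),\qquad1\leq m_1<m_2\leq N-1 .
\]
For $N\geq5$ the pairs $(1,N-1)$ and $(2,N-2)$ give the same level. So (i) fails for the Hamiltonian of \cite{doi}, whatever the boundary parameters. We do not know whether one or two inhomogeneities already suffice, nor whether any are needed when $n=3$.

\end{document}
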